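\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Universal deformation rings and Herbrand quotients]
{Universal deformation rings, Herbrand quotients and generalized quaternion defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bleher's theorem on the universal deformation rings $R(G,V)$ of certain
mod $2$ representations $V$ in blocks with generalized quaternion defect groups and three simple
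modules. It uses neither Erdmann's classification nor a list of the modules $V$, and no lift has
to be constructed. Periodicity makes $R(G,V)$ a flat complete intersection, and a Herbrand
quotient, computed from ordinary characters, identifies this ring.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a finite group, let $k$ be an algebraically closed field of characteristic $p>0$, and
write $W$ for its ring of Witt vectors. If a finitely generated $kG$-module $V$ has stable
endomorphism ring $k$, then its lifts to complete local rings are classified by a universal
deformation ring $R(G,V)$. Bleher and Chinburg \cite{bc} asked whether this ring is controlled by
a defect group.

\begin{question}
\label{qu:main}
If such a module $V$ lies in a block with defect group $D$, must $R(G,V)$ be a subquotient ring
of $WD$?
\end{question}

The answer is yes for cyclic blocks \cite{bc} and for several classes of blocks with dihedral
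defect groups \cite{bl,3sim}. Our subject is the corresponding result of Bleher for generalized
quaternion defect groups. For a block $B$, write $O_B$ for the largest normal subgroup of $G$ that
has odd order and acts trivially on every $B$-module. For $d\ge 2$ and a root of unity $\zeta$ of
order $2^d$, put
$$p_{d+1}(t)=\prod_{0<i<2^{d-1}}(t-\zeta^i-\zeta^{-i}).$$
This is the polynomial of \cite[Def. 5.1]{3quat}. It lies in $\mathbb{Z}[t]$ and is congruent to
$t^{2^{d-1}-1}$ modulo $2$.

\begin{thm}[{Bleher \cite[Thm. 1.2]{3quat}}]
\label{thm:main}
Let $p=2$, and let $B$ be a block of $kG$ with exactly three simple modules whose defect group
$D$ is generalized quaternion of order $2^{d+1}\ge 8$. Let $z\in G$ be an involution with central
image in $G/O_B$, put $N=\langle O_B,z\rangle$, and let $\overline{B}$ be a block of $k[G/N]$
lying in the image of $B$. If $V$ is the inflation of a finitely generated $\overline{B}$-module
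and $\underline{\End}_{kG}(V)\cong k$, then one of the following holds:
\begin{enumerate}
\item[(i)] $R(G,V)\cong W$, and $R(G,V)/2R(G,V)\cong k$;
\item[(ii)] $R(G,V)\cong W[[t]]/(p_{d+1}(t))$, and $R(G,V)/2R(G,V)\cong k[[t]]/(t^{2^{d-1}-1})$.
\end{enumerate}
Both rings are complete intersections and subquotient rings of $WD$.
\end{thm}

The proof in \cite{3quat} starts from Erdmann's classification \cite{erd}, which leaves three
families of blocks with fifteen modules $V$ in each. It computes their self-extensions and their
universal mod $2$ deformations, lifts the latter to $W$, and lets a class sum act on the resulting
lattices. A character formula used there needs a correction for non-principal blocks, which Bleher
supplied in \cite{brauerpaper} by means of generalized decomposition numbers. The extension to all
tame blocks by Bleher, Llosent and Schaefer \cite{bls} also goes through the classification and
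lists the modules.

The proof given here treats all $B$ and $V$ at once, in three steps.
\begin{itemize}
\item Since $\Omega^4V\cong V$, the ring $R(G,V)$ needs no more relations than generators. It is
finite modulo $2$, so it is a complete intersection which is free over $W$.
\item The size of its cotangent module at a point of characteristic $0$ is given by a Herbrand
quotient of period four, and so depends only on an ordinary character.
\item In a complete intersection this size equals that of the congruence module. This forces a
single trace to generate $R(G,V)$.
\end{itemize}
About $B$ we use only that it is tame, that its modules have period dividing four, and Olsson's
description of its characters \cite{olsson}. All three facts precede the classification. Apart
from textbook material we quote three general results, namely Proposition \ref{prop:mazur},
Proposition \ref{prop:ci} and a theorem of Crawley-Boevey, stated as Theorem
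\ref{thm:tame}(ii).

Several of the ideas are borrowed. Deducing flatness from a count of relations and finiteness
modulo $p$ is familiar for Galois deformation rings; see \cite{bockle,dejong}. The comparison of
cotangent and congruence modules comes from Wiles's numerical criterion \cite{wiles,drs}. Using
generalized decomposition numbers to find a generator is Bleher's idea \cite{brauerpaper}. The
short arguments for $\End_{kG}(V)=k$ and for the subquotient property are essentially those of
\cite{3quat}. The finiteness statement in the first step is also known: it follows from the lists
in \cite{bls}, or from \cite{ejr,dij}. What we add is the formula of Proposition
\ref{prop:herbrand}, and the observation that it replaces all calculations with individual modules.

In \S\ref{s:prelim} we collect general facts on deformation rings. The first step is carried out
in \S\ref{s:blocks}, and the second in \S\ref{s:herbrand} and \S\ref{s:characters}. In
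\S\ref{s:udr} we prove Theorem \ref{thm:main}. We then recover the description in
\cite[Thm. 6.1]{3quat} of the modules that give each ring.

\section{Preliminaries}
\label{s:prelim}

From now on $p=2$, and modules are finitely generated. Let $K$ be a finite extension of the
fraction field of $W$ that contains the $\#G$-th roots of unity. Let $\OO$ be its valuation ring,
$\pi$ a uniformizer, and $v$ the valuation with $v(2)=1$. The length $\ell$ of $\OO$-modules is
normalized by $\ell(\OO/a\OO)=v(a)$.

Let $V$ be a $kG$-module with $\End_{kG}(V)=k$. A lift of $V$ over a complete local commutative
Noetherian ring $A$ with residue field $k$ is an $A$-free $AG$-module $M$ with an identification
$k\otimes_AM=V$. There is a lift $U$ over $R=R(G,V)$ such that $\alpha\mapsto A\otimes_{R,\alpha}U$
is a bijection from local $W$-algebra homomorphisms $R\to A$ to isomorphism classes of lifts over
$A$; see \cite{maz1} and \cite[Prop. 7.1]{lendesmit}.

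\begin{prop}[{\cite[\S1.6]{maz1}, \cite[Thm. 2.4]{bockle}}]
\label{prop:mazur}
The ring $R$ is the quotient of $W[[x_1,\ldots,x_n]]$, where $n=\dim_k\Ext^1_{kG}(V,V)$, by an
ideal with at most $\dim_k\Ext^2_{kG}(V,V)$ generators.
\end{prop}

\begin{prop}[{\cite[Prop. 2.1]{drs}}]
\label{prop:ci}
Suppose $A=\OO[[x_1,\ldots,x_n]]/(f_1,\ldots,f_n)$ is free of finite rank over $\OO$, and let
$\alpha:A\to\OO$ be an $\OO$-algebra homomorphism with kernel $I$. Then $\alpha(\mathrm{Ann}_A\,I)$
is the Fitting ideal of the $\OO$-module $I/I^2$. In particular, $v(\alpha(a))\ge\ell(I/I^2)$
whenever $aI=0$.
\end{prop}

We call a local $W$-algebra homomorphism $\alpha:R\to\OO$ a \emph{point}. It defines a lift
$L_\alpha$ over $\OO$, whose character we denote by $\chi_\alpha$. Extend $\alpha$ linearly to
$R_\OO=\OO\otimes_WR$, let $I_\alpha$ be the kernel of the extension, and put
$\Phi_\alpha=I_\alpha/I_\alpha^2$.

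\begin{lemma}
\label{lem:points}
Let $\alpha$ be a point and $L=L_\alpha$.
\begin{enumerate}
\item[(i)] We have $\End_{\OO G}(L)=\OO$, so $\chi_\alpha$ is irreducible. Every lift of $V$ over
$\OO$ with character $\chi_\alpha$ is isomorphic to $L$. In particular, $\chi_\alpha$ determines
$\alpha$.
\item[(ii)] We have $\ell(\Phi_\alpha)=\ell(\Ext^2_{\OO G}(L,L))<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because $\End_{\OO G}(L)/\pi\End_{\OO G}(L)$ embeds in
$\End_{kG}(V)=k$. If $L'$ is a lift with the same character, there is a homomorphism $L\to L'$
that is not divisible by $\pi$. Its reduction is a non-zero scalar, so a unit multiple of it is
an isomorphism of lifts.

(ii) Put $E=\End_\OO(L)$ and $M=\pi^{-j}\OO/\OO$, and make $\OO\oplus M$ a ring with $M^2=0$. The
homomorphisms $R\to\OO\oplus M$ above $\alpha$ form the module $\Hom_\OO(\Phi_\alpha,M)$. They
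correspond to the classes of lifts over $\OO\oplus M$ that reduce to $L$. As the automorphisms of
$L$ are scalars, these classes form the module $\HH^1(G,E\otimes M)$. Passing to the limit over
$j$ gives
$$\Hom_\OO(\Phi_\alpha,K/\OO)\cong\HH^1(G,E\otimes K/\OO)\cong\HH^2(G,E)=\Ext^2_{\OO G}(L,L).$$
The last module is finitely generated and killed by $\#G$.
\end{proof}

\section{Blocks with generalized quaternion defect groups}
\label{s:blocks}

We work in the following setting.

\begin{hypo}
\label{hyp}
The block $B$ of $kG$ has exactly three simple modules and a generalized quaternion defect group
$D$ of order $2^{d+1}\ge 8$. The group $G$ has a central involution $z$. The $B$-module $V$
satisfies $\End_{kG}(V)=k$, and $R=R(G,V)$.
\end{hypo}

\begin{rem}
\label{rem:reduction}
It suffices to prove the conclusion of Theorem \ref{thm:main} under Hypothesis \ref{hyp}. Indeed,
the module $V$ of that theorem belongs to $B$. The group $N$ has even order and acts trivially on
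$V$, so the trace map $\mathrm{Tr}_1^G$ vanishes on $\End_k(V)$. Its image consists of the
endomorphisms that factor through a projective module, so
$\End_{kG}(V)=\underline{\End}_{kG}(V)=k$. Since $O_B$ has odd order, it acts trivially on every
lift of $V$. Moreover, $B$ maps isomorphically onto a block of $k[G/O_B]$ with defect group
isomorphic to $D$. We may therefore replace $G$ by $G/O_B$.
\end{rem}

Let $\Omega$ be the syzygy operator. Since $B$ is symmetric, $\Omega^2$ is its Auslander--Reiten
translate.

\begin{thm}
\label{thm:tame}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm (See \cite{erdquat,erd}.)} A block with generalized quaternion defect groups is
tame, and its non-projective indecomposable modules $X$ satisfy $\Omega^4X\cong X$.
\item[(ii)] {\rm (Crawley-Boevey \cite[Thm. D]{cb}.)} Over a tame finite dimensional $k$-algebra,
all but finitely many isomorphism classes of indecomposable modules of any given dimension are
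fixed by the Auslander--Reiten translate.
\end{enumerate}
\end{thm}

We also use two elementary facts. First, the Cartan matrix of $kG$ is non-singular, so a projective
$kG$-module is determined by its composition factors. Second, a module with endomorphism ring $k$
whose top and socle have a common constituent is simple. Since $B$ has no simple projective module,
the second fact shows that $V$ is not projective. Hence $\Omega^4V\cong V$.

\begin{prop}
\label{prop:flat}
Assume Hypothesis $\ref{hyp}$. Then $R\cong W[[x_1,\ldots,x_n]]/(f_1,\ldots,f_n)$ for some
$n\ge0$, and $R$ is free of finite rank over $W$. If $K$ is large enough, this rank is the number
of points, and the points define an embedding $R_\OO\to\prod_\alpha\OO$.
\end{prop}

\begin{proof}
By Tate duality and periodicity, $\Ext^2_{kG}(V,V)$ is dual to
$\widehat{\Ext}{}^{-3}_{kG}(V,V)\cong\Ext^1_{kG}(V,V)$. The presentation now follows from
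Proposition \ref{prop:mazur}.

Next we show that $R/2R$ is Artinian. Suppose $X$ is a $B$-module with $\End_{kG}(X)=k$ and
$\Omega^2X\cong X$. A minimal projective presentation gives an exact sequence
$$0\to X\to P_1\to P_0\to X\to 0.$$
Then $P_1$ and $P_0$ have the same composition factors, so they are isomorphic. Thus the socle of
$X$ embeds in that of $P_0$, which is isomorphic to the top of $X$, and $X$ is simple. By Theorem
\ref{thm:tame}, only finitely many isomorphism classes of $B$-modules of dimension $s=\dim_kV$ have
endomorphism ring $k$.

In the scheme of $B$-module structures on $k^s$, those with endomorphism ring $k$ form an open
subset. It is a finite union of $\mathrm{PGL}_s$-orbits, so its dimension is at most $s^2-1$. The
completed local ring of the scheme at $V$ classifies lifts over $k$-algebras in matrix form. The
formal group of $\mathrm{PGL}_s$ acts freely on these, with quotient represented by $R/2R$. This
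local ring is therefore a power series ring in $s^2-1$ variables over $R/2R$. Hence $R/2R$ has
Krull dimension $0$.

It follows that $R$ is finite over $W$, and that $f_1,\ldots,f_n,2$ is a system of parameters of
the regular local ring $W[[x_1,\ldots,x_n]]$. Such a system is a regular sequence. So $2$ is not a
zero divisor in $R$, and $R$ is free over $W$.

Finally, enlarge $K$ until all residue fields of $K\otimes_WR$ equal $K$. The maximal ideals of
this algebra then correspond to the points, and their cotangent spaces $K\otimes\Phi_\alpha$ vanish
by Lemma \ref{lem:points}(ii). Hence $K\otimes_WR\cong\prod_\alpha K$.
\end{proof}

We fix such a field $K$. Since $R\neq0$, there is at least one point.

\section{Herbrand quotients}
\label{s:herbrand}

In this section we express $\ell(\Phi_\alpha)$ in terms of $\chi_\alpha$.

\begin{dfn}
For $g\in G$, put $w(g)=0$ if $g$ has odd order, and $w(g)=2(n+1)$ if the $2$-part of $g$ has
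order $2^n>1$. For a class function $\psi$ on a subgroup $H$ of $G$, put
$$w_H(\psi)=\frac{1}{\#H}\sum_{g\in H}w(g)\psi(g).$$
\end{dfn}

The weights are chosen to make the next lemma true.

\begin{lemma}
\label{lem:cyclic}
Let $H=\langle g\rangle$ be a cyclic subgroup of $G$. Then
\begin{equation}
\label{eq:cyclic}
w_H(1)=2\,v(\#H)\qquad\mbox{and}\qquad w_H(\lambda)=-2\,v(1-\lambda(g))
\end{equation}
for every linear character $\lambda\neq1$ of $H$. If $M$ is an $\OO H$-lattice with character
$\psi$, then
$$\sum_{j=1}^4(-1)^j\,\ell(\HH^j(H,M))=w_H(\psi).$$
\end{lemma}

\begin{proof}
If $\lambda$ is non-trivial on the odd part of $H$, both sides of the second formula in
(\ref{eq:cyclic}) vanish. To prove (\ref{eq:cyclic}) we may thus assume $\#H=2^n$. The first
formula is the identity $\sum_{j=1}^n2^j(j+1)=2n\cdot2^n$. Now let the kernel of $\lambda$ have
order $2^j<2^n$. Then $\lambda=-1$ on the $2^j$ elements of order $2^{j+1}$, and $\lambda$ sums to
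zero over the elements of each larger order. Therefore
$$w_H(\lambda)=2^{-n}\left(2j\cdot2^j-2(j+2)\cdot2^j\right)=-2\cdot2^{1-(n-j)}
=-2\,v(1-\lambda(g)).$$

Both sides of the last assertion are additive in short exact sequences, because the cohomology of
$H$ has period two. So we may assume that $M$ has rank one. If $\psi=1$, the cohomology is $0$ in
odd degrees and $\OO/(\#H)$ in positive even degrees. Otherwise it is $\OO/(1-\psi(g))$ in odd
degrees and $0$ in even degrees. In both cases (\ref{eq:cyclic}) gives the result.
\end{proof}

\begin{prop}
\label{prop:herbrand}
Assume Hypothesis $\ref{hyp}$. If $\alpha$ is a point and $\chi=\chi_\alpha$, then
$$\ell(\Phi_\alpha)=w_G(\overline{\chi}\chi)-v(\#G/\chi(1)).$$
\end{prop}

\begin{proof}
We first show that $L=L_\alpha$ is periodic. Let
$$0\to L'\to P_3\to P_2\to P_1\to P_0\to L\to0$$
be the start of its minimal projective resolution over $\OO G$. Modulo $\pi$ this is the start of
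the minimal resolution of $V$, so $L'$ lifts $\Omega^4V\cong V$. Hence the reductions of
$P_0\oplus P_2$ and $P_1\oplus P_3$ have the same composition factors, and
$P_0\oplus P_2\cong P_1\oplus P_3$. Thus $L'$ has character $\chi$, and $L'\cong L$ by Lemma
\ref{lem:points}(i).

For an $\OO G$-module $X$, put
$$h(X)=\sum_{j=1}^4(-1)^j\,\ell(\Ext^j_{\OO G}(L,X))
=\sum_{j=1}^4(-1)^j\,\ell(\HH^j(G,\Hom_\OO(L,X))).$$
By periodicity, the long exact sequence attached to a short exact sequence closes up to an exact
cycle with twelve terms. So $h$ is additive. If $X$ is a projective $kG$-module, then so is
$\Hom_\OO(L,X)$, and $h(X)=0$. As the Cartan matrix is non-singular, $h$ vanishes on all modules
of finite length. For a lattice $X$, the number $h(X)$ therefore depends only on the character
$\psi$ of $X$.

We claim that $h(X)=w_G(\overline{\chi}\psi)$. By Artin's induction theorem, it is enough to check
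this when $X$ is induced from a lattice of rank one, with character $\lambda$, of a cyclic subgroup
$H$. In that case Shapiro's lemma, Lemma \ref{lem:cyclic} and Frobenius reciprocity give
$$h(X)=w_H(\overline{\chi}|_H\,\lambda)=w_G(\overline{\chi}\psi).$$

It remains to identify the four terms of $h(L)=w_G(\overline{\chi}\chi)$. Let $E=\End_\OO(L)$.
\begin{itemize}
\item The map $E^G\to(E/\pi E)^G=k$ is onto. So multiplication by $\pi$ is injective on
$\HH^1(G,E)$, and $\HH^1(G,E)=0$.
\item $\HH^2(G,E)$ has length $\ell(\Phi_\alpha)$, by Lemma \ref{lem:points}(ii).
\item Since $E$ is self-dual, $\HH^3(G,E)\cong\hat{\HH}^{-1}(G,E)$ is Tate dual to $\HH^1(G,E)$.
So it is zero.
\item $\HH^4(G,E)\cong\hat{\HH}^0(G,E)=\OO/(\#G/\chi(1))$, because $\mathrm{Tr}_1^G(f)$ is the
scalar $\#G\cdot\mathrm{tr}(f)/\chi(1)$ for $f\in E$. \qedhere
\end{itemize}
\end{proof}

\section{Ordinary characters}
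\label{s:characters}

Assume Hypothesis \ref{hyp}. Put $m=2^{d-1}$, and let $Z=\langle\sigma\rangle$ be a cyclic subgroup
of $D$ of order $2^d$. A central $2$-element lies in every defect group, so $z=\sigma^m$. Let
$\lambda$ be the linear character of $Z$ with $\lambda(\sigma)=\zeta$, and put
$t_i=\zeta^i+\zeta^{-i}$. Recall that a subsection for $B$ is a pair $(u,b)$ consisting of a
$2$-element $u$ and a block $b$ of $C_G(u)$ with $b^G=B$.

\begin{thm}[{Olsson \cite[\S\S2--4]{olsson}; see also \cite{cp}}]
\label{thm:olsson}
The conjugacy classes of subsections for $B$ have a system of representatives $(\sigma^r,b_r)$,
$0\le r\le m$. For $0<r<m$, the block $b_r$ has a single irreducible Brauer character $\varphi_r$,
with Cartan invariant $2^d$. For these $r$, the generalized decomposition number of
$\chi\in\mathrm{Irr}(B)$ at $(\sigma^r,\varphi_r)$ is $d^{(r)}_\chi=\pm\theta_\chi(\sigma^r)$, where
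$\mathrm{Irr}(B)$ and the $\theta_\chi$ are as follows:
$$\begin{array}{l|c|c}
\chi& v(\#G/\chi(1))&\theta_\chi\\ \hline
\mbox{four characters of height $0$}&d+1&1\\
\mbox{two characters of height $d-1$}&2&0\\
\mbox{$\chi_i$ for $0<i<m$, of height $1$}&d&\lambda^i+\lambda^{-i}
\end{array}$$
The numbering can be chosen so that $d^{(1)}_{\chi_i}=t_i$.
\end{thm}

\begin{lemma}
\label{lem:values}
Let $\alpha$ be a point. If $\chi_\alpha=\chi_i$, then $\ell(\Phi_\alpha)=v(p_{d+1}'(t_i))$. If
$\chi_\alpha$ is one of the other six characters, then $\Phi_\alpha=0$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_\alpha$ and $\theta=\theta_\chi$. By Brauer's second main theorem and the
orthogonality relations, the subsection $(\sigma^r,b_r)$ contributes $c_r=\theta(\sigma^r)^2/2^d$
to the inner product $\langle\chi,\chi\rangle$ when $0<r<m$. The remaining contributions $c_0$ and
$c_m$ are the sums of $|\chi(g)|^2/\#G$ over the $g$ with $2$-part $1$ and $z$, respectively. They
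are equal, because $z$ is central. Since $w(g)$ depends only on the order of the $2$-part of $g$,
$$\sum_{r=0}^mc_r=1\qquad\mbox{and}\qquad\sum_{r=0}^mw(\sigma^r)\,c_r=w_G(\overline{\chi}\chi).$$
Therefore
\begin{align*}
w_G(\overline{\chi}\chi)-2=\sum_{r=0}^m(w(\sigma^r)-2)\,c_r
&=\frac{1}{2\cdot\#Z}\sum_{g\in Z}(w(g)-2)\,\theta(g)^2\\
&=\tfrac12\,w_Z(\theta^2)-\langle\theta,\theta\rangle.
\end{align*}
For the middle equality, note that $w(1)-2=-2$ and $w(z)-2=2$, so that the terms for $1$ and $z$
cancel in each of the two sums.

Now apply (\ref{eq:cyclic}). We get $w_G(\overline{\chi}\chi)=d+1$ if $\theta=1$, and
$w_G(\overline{\chi}\chi)=2$ if $\theta=0$. In both cases $\Phi_\alpha=0$ by Proposition
\ref{prop:herbrand}. If $\chi=\chi_i$, then $\theta^2=2+\lambda^{2i}+\lambda^{-2i}$ and
$\langle\theta,\theta\rangle=2$. So $w_G(\overline{\chi}\chi)=2d-2\,v(1-\zeta^{2i})$, and
$$\ell(\Phi_\alpha)=d-2\,v(1-\zeta^{2i}).$$
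On the other hand, differentiating the identity $(x-x^{-1})\,p_{d+1}(x+x^{-1})=x^m-x^{-m}$ at
$x=\zeta^i$ gives $(\zeta^i-\zeta^{-i})^2\,p_{d+1}'(t_i)=\pm2^d$. So $v(p_{d+1}'(t_i))$ has the
same value.
\end{proof}

\section{Universal deformation rings}
\label{s:udr}

Keep the notation of \S\ref{s:characters}. Choose a primitive idempotent $e$ of $WC_G(\sigma)$
belonging to $b_1$, and let $y\in R$ be the trace of $\sigma e$ on the universal lift $U$. If
$\chi\in\mathrm{Irr}(B)$ restricts to $C_G(\sigma)$ as $\sum a_\psi\psi$ with the $\psi$
irreducible, then
$$\chi(\sigma e)=\sum_\psi a_\psi\,\frac{\psi(\sigma)}{\psi(1)}\,\psi(e)=d^{(1)}_\chi,$$
because $\psi(e)$ is the decomposition number of $\psi$ at $\varphi_1$. (This way of writing
generalized decomposition numbers is due to Puig; see \cite[\S43]{thev}.) Hence
\begin{equation}
\label{eq:trace}
\alpha(y)=t_i\qquad\mbox{for every point $\alpha$ with $\chi_\alpha=\chi_i$.}
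\end{equation}

\begin{thm}
\label{thm:detail}
Assume Hypothesis $\ref{hyp}$, and let $\alpha$ be a point.
\begin{enumerate}
\item[(i)] If $\chi_\alpha\notin\{\chi_1,\ldots,\chi_{m-1}\}$, then $R=W$.
\item[(ii)] Otherwise $t\mapsto y$ defines an isomorphism $W[[t]]/(p_{d+1}(t))\to R$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Lemma \ref{lem:values} gives $I_\alpha=I_\alpha^2$, so $I_\alpha=0$ by Nakayama's lemma. Thus
$R$ has rank one over $W$.

(ii) Let $\chi_\alpha=\chi_i$. A point as in (i) would be the only point, so every point has one of
the characters $\chi_1,\ldots,\chi_{m-1}$. By Lemma \ref{lem:points}(i) and Proposition
\ref{prop:flat}, the rank of $R$ is at most $m-1$. By (\ref{eq:trace}), $p_{d+1}(y)$ vanishes at
every point, and so it is zero. We obtain a homomorphism
$$\rho:W[[t]]/(p_{d+1}(t))=W[t]/(p_{d+1}(t))\to R,\qquad t\mapsto y.$$

Put $q(t)=p_{d+1}(t)/(t-t_i)\in\OO[t]$. The element $q(y)$ of $R_\OO$ vanishes at all points other
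than $\alpha$, so $q(y)I_\alpha=0$. If $q(y)=\pi a$ with $a\in R_\OO$, then $aI_\alpha=0$, and
Lemma \ref{lem:values} gives
$$v(\alpha(a))<v(q(t_i))=v(p_{d+1}'(t_i))=\ell(\Phi_\alpha).$$
This contradicts Proposition \ref{prop:ci}, which applies to $R_\OO$ by Proposition
\ref{prop:flat}. So $q(y)$ is non-zero in $R_\OO/\pi R_\OO=R/2R$.

Since $q(t)\equiv t^{m-2}$ modulo $\pi$, this says that the reduction $k[t]/(t^{m-1})\to R/2R$ of
$\rho$ is injective. As $\dim_kR/2R\le m-1$, it is bijective. The source and target of $\rho$ are
free of finite rank over $W$, so $\rho$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
By Remark \ref{rem:reduction} we may assume Hypothesis \ref{hyp}. A point exists by Proposition
\ref{prop:flat}, so Theorem \ref{thm:detail} shows that $R(G,V)$ is $W$ or $W[[t]]/(p_{d+1}(t))$.
Both are complete intersections with the stated reductions modulo $2$. The first is a subring of
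$WD$. The second is isomorphic to the $W$-subalgebra of $\OO^{m-1}$ generated by
$(t_1,\ldots,t_{m-1})$. This is the image of the subring $W[\sigma+\sigma^{-1}]$ of $WD$ under
$(\lambda,\lambda^2,\ldots,\lambda^{m-1})$.
\end{proof}

We end by recovering \cite[Thm. 6.1]{3quat}. That statement is phrased in terms of Erdmann's three
families (I), (II) and (III), so here, and only here, we use their decomposition matrices and one
of their quivers. These are taken from \cite{erd}, with the simple modules $T_0,T_1,T_2$ labelled
as in \cite[\S3]{3quat}.

\begin{cor}
Assume Hypothesis $\ref{hyp}$. Then $R\cong W[[t]]/(p_{d+1}(t))$ if $V$ is uniserial of length $4$
in family {\rm (I)}, if $V$ is uniserial of length $2$ with factors $T_1$ and $T_2$ in family
{\rm (II)}, or if $V\cong T_1$ in family {\rm (III)}. For all other $V$ we have $R\cong W$.
\end{cor}

\begin{proof}
The two rings coincide if $d=2$, so let $d\ge3$. In the three decomposition matrices, the $\chi_i$
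have the common row $(2,1,1)$, $(0,1,1)$ and $(0,1,0)$, respectively, and no other character has
this row. The composition multiplicities of $V$ form the row of $\chi_\alpha$. So Theorem
\ref{thm:detail} settles families (II) and (III).

In family (I) no other row has sum $4$. It remains to see that $V$ is uniserial if its
multiplicities are $(2,1,1)$. View $V$ as a nilpotent representation of the quiver of $B$, which has
one arrow in each direction between $0$ and $1$ and between $0$ and $2$. The module $T_0$ does not
occur in both the top and the socle. Passing to the dual representation if necessary, we may assume
that it does not occur in the top. Then basis vectors $u_1,u_2$ at the vertices $1,2$ map to a basis
$u_1',u_2'$ at the vertex $0$. By nilpotence, the arrow $0\to1$ sends $(u_1',u_2')$ to $(0,au_1)$
and the arrow $0\to2$ sends it to $(bu_2,0)$, where $ab=0$. Since $V$ is indecomposable, exactly one
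of $a$ and $b$ is non-zero. Hence $V$ is uniserial.
\end{proof}

\end{document}
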